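\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathscr{T}}

\title{Paths of thick points in high dimensions via gradient ascent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ding, Gwynne, and Zhuang that the $\alpha$-thick points of the log-correlated Gaussian field on $\R^d$ contain an unbounded path when $d$ is large. The path is explicit: starting from a straight line, we push the curve one step up the gradient of each scale of the field. A Chernoff bound and a first moment estimate show that every point of the limiting curve is thick. The argument works for $d\geq\max\{10^5,400\alpha^2\}$, and this dependence on $\alpha$ is optimal up to a constant factor.
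\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Percolation of thick points}

The log-correlated Gaussian field on $\R^d$ is the centered Gaussian random distribution $\phi$, defined modulo constants, such that
\begin{equation}\label{eq:cov}
{\rm Cov}[(\phi,f_1),(\phi,f_2)]=\iint f_1(x)f_2(y)\log\frac1{|x-y|}\,dx\,dy
\end{equation}
for $f_1,f_2\in C_c^\infty(\R^d)$ of integral zero; see~\cite{DRSV} for background. Fix a non-negative $\rho\in C_c^\infty(\R^d)$ of integral one, and put $\rho_n(x)=2^{nd}\rho(2^nx)$ and $\phi_n=\phi*\rho_n$. Following~\cite{DGZ}, the set of $\alpha$-thick points is
\begin{equation}\label{eq:thick}
\T_\alpha:=\Big\{x\in\R^d:\liminf_{n\to\infty}\frac{\phi_n(x)}{n}\geq\alpha\sqrt{\log2}\Big\},\qquad\alpha>0.
\end{equation}
The additive constant of $\phi$ has no effect on this set, so we may fix it in any way.

The Hausdorff dimension of thick point sets was computed in~\cite{HMP,CH}. In particular, $\T_\alpha$ is almost surely empty for $\alpha>\sqrt{2d}$. In the plane, Aru, Papon, and Powell~\cite{APP} showed that the thick points are totally disconnected. Ding, Gwynne, and Zhuang~\cite[Theorem 1.1]{DGZ} discovered that this fails in high dimensions: for each $\alpha>0$ and all sufficiently large $d$, the set $\T_\alpha$ almost surely contains an unbounded path. They also treated branching random walk and fractal percolation, and a directed variant of the latter result was recently obtained by Ganguly, Ginsburg, and Jing~\cite{GGJ}.

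The proof in~\cite{DGZ} is a second moment argument over a family of recursively refined lattice paths. It requires intersection estimates for pairs of paths at all scales, a Gaussian decoupling estimate, and an entropic repulsion argument. In this paper we construct a single path directly, and none of these ingredients is needed. We obtain the theorem in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $d\geq\max\{10^5,400\alpha^2\}$. Then $\T_\alpha$ almost surely contains an unbounded path. More precisely, for each unit vector $u\in\R^d$, there is almost surely a continuous map $\gamma:\R\to\T_\alpha$ with $|\gamma(t)-tu|\leq2$ for all $t\in\R$.
\end{theorem}

By rescaling, we also recover the crossing result~\cite[Theorem 1.2]{DGZ}.

\begin{theorem}\label{thm:crossing}
Let $\alpha$ and $d$ be as in Theorem~\ref{thm:main}. Almost surely, every box $B=\prod_{i=1}^d[a_i,b_i]$ with non-empty interior is crossed in each of the $d$ coordinate directions by a path in $\T_\alpha\cap B$.
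\end{theorem}

\begin{remark}
\begin{enumerate}
\item (Dependence on $\alpha$) Since $\T_\alpha$ is empty when $d<\alpha^2/2$, the order $\alpha^2$ in Theorem~\ref{thm:main} cannot be improved. For comparison, the explicit bound on the dimension recorded in~\cite{DGZ}, which concerns branching random walk, is exponential in $\alpha^2$. We have not optimized the numerical constants.
\item (Other results of~\cite{DGZ}) Our argument uses a decomposition of the field into smooth stationary pieces, so it does not apply to branching random walk or fractal percolation. We also do not discuss the exponential metric.
\end{enumerate}
\end{remark}

\subsection{Overview of the proof}

Up to a continuous function, $\phi$ is a sum of independent smooth fields $X_k(x)=Y_k(4^kx)$, $k\geq0$, which we call layers. We start with a straight line. At step $k$, we move each point of the current curve by at most $4^{-k}$ in the direction of $\nabla X_k$. The resulting curves $\gamma_m$ converge uniformly.

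In Section~\ref{sec:layers}, we show that $S_m=X_0+\dots+X_{m-1}$ is large near every point of the limit. With our choice of layers, each partial derivative of $Y_k$ has variance of order one, so $|\nabla Y_k|$ is of order $\sqrt d$. Each step therefore gains a height of order $\sqrt d$, with fluctuations of order one. As a result, for a fixed $t$, the value $S_m(\gamma_m(t))$ is at least $m\sqrt d/12$ except with probability $e^{-cdm}$. On the other hand, the $m$ steps stretch the curve by a factor of at most $d^{m/2}$ in $L^2$. For large $d$, the part of $\gamma_m$ where $S_m$ is too low thus has length less than $4^{-m}$, and this is below the resolution of $S_m$.

In Section~\ref{sec:approx}, we compare $S_m$ with the mollified field and prove Theorems~\ref{thm:main} and~\ref{thm:crossing}. Section~\ref{sec:open} contains two questions.

Several of the ideas have precedents. Splitting the field into independent scales is standard (see~\cite{DRSV}), and obtaining the path as a limit of successively refined curves is already the plan of~\cite{DGZ}. Greedy level-by-level searches for a single extreme point of a Gaussian landscape were studied by Addario-Berry and Maillard~\cite{ABM} and by Subag~\cite{Subag}. Curves are deformed greedily, one scale at a time, to collect a random potential in, e.g.,~\cite{OPW}. Comparisons between different regularizations, of the kind in Lemma~\ref{lem:compare}, appear in~\cite{CH,DGZ,Ambrose}. What we add is the gradient step, applied to a whole curve at once, together with the estimate on the length of its low part. No result from these papers is used in the proofs.

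\subsection{Basic notation and facts}

We write $|\cdot|$ for the Euclidean norm, $\nabla^2$ for the Hessian, and $\|\cdot\|_1$ for the norm of $L^1(\R^d)$. We use two classical facts about Gaussian fields.
\begin{enumerate}[(F1)]
\item If $\nu$ is a finite symmetric measure on $\R^d$ with all moments finite, then there is a stationary centered Gaussian field with $C^\infty$ sample paths and covariance $\int e^{i\xi\cdot(x-y)}\nu(d\xi)$. The covariances of its derivatives are obtained by differentiating this expression. We call $\nu$ its spectral measure. See~\cite[Chapters 1 and 5]{AT}.
\item (Fernique~\cite{Fernique}) If $\Xi$ is a centered Gaussian random element of a separable Banach space, then $\E e^{c\|\Xi\|^2}<\infty$ for some $c>0$.
\end{enumerate}

\section{The layered field}\label{sec:layers}

In this section, we define the layers and construct the path. From now on $d\geq10^5$ and the unit vector $u$ are fixed.

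Let $N(0,s^2I)$ denote the centered Gaussian law on $\R^d$ with covariance $s^2I$. Define a measure $\mu$ and its Fourier transform $K$ by
\[
\mu:=\int_{1/4}^1N(0,s^2I)\,\frac{ds}s,\qquad K(x):=\int_{1/4}^1e^{-s^2|x|^2/2}\,\frac{ds}s.
\]
Since $d\geq5$, the measure $|\xi|^{-4}\mu(d\xi)$ is finite and has all moments. Let $U$ be the smooth field with this spectral measure given by (F1). Then $Y:=\Delta U$ has spectral measure $\mu$, and hence covariance $K(x-y)$. (Writing $Y$ as a Laplacian will only matter in Section~\ref{sec:approx}.) Take independent copies $(U_k)_{k\in\Z}$ of $U$ and set
\begin{equation}\label{eq:layers}
Y_k:=\Delta U_k,\qquad X_k(x):=Y_k(4^kx),\qquad S_m:=\sum_{k=0}^{m-1}X_k.
\end{equation}
The main result of the section is the following.

\begin{proposition}\label{prop:path}
There is a random continuous map $\gamma:\R\to\R^d$ with $|\gamma(t)-tu|\leq4/3$ for all $t$ and with the following property. Almost surely, for all sufficiently large $m$ and all $t$ with $|t|\leq m-3$, there is a point $y\in\R^d$ such that
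\[
|y-\gamma(t)|\leq3\cdot4^{-m}\qquad\text{and}\qquad S_m(y)\geq\frac{m\sqrt d}{12}.
\]
\end{proposition}

\subsection{Construction of the path}

For $g\in\R^d$, let $v(g):=g/\sqrt{1+|g|^2}$. This is a smooth substitute for $g/|g|$. It satisfies
\begin{equation}\label{eq:v}
|v(g)|\leq1,\qquad v(g)\cdot g\geq|g|-1,\qquad\|Dv(g)\|_{\rm op}\leq1,
\end{equation}
because $v(g)\cdot g=(1+|g|^2)^{1/2}-(1+|g|^2)^{-1/2}$ and $Dv(g)=(1+|g|^2)^{-1/2}(I-v(g)v(g)^{\mathsf T})$. Define smooth curves $\gamma_k:\R\to\R^d$ by
\begin{equation}\label{eq:recursion}
\gamma_0(t):=tu,\qquad\gamma_{k+1}(t):=\gamma_k(t)+4^{-k}\,v\big((\nabla Y_k)(4^k\gamma_k(t))\big).
\end{equation}
As $|v|\leq1$, they converge uniformly to a continuous map $\gamma$, and for all $t\in\R$ and $m\geq0$,
\begin{equation}\label{eq:close}
|\gamma_m(t)-tu|\leq\tfrac43,\qquad|\gamma(t)-\gamma_m(t)|\leq\tfrac43\cdot4^{-m}.
\end{equation}

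\subsection{Height and speed estimates}

Throughout this subsection $t\in\R$ is fixed. For $k\geq0$, we recenter the $k$-th layer at the current position by setting
\[
\widetilde Y_k(w):=Y_k(4^k\gamma_k(t)+w),\qquad g_k:=\nabla\widetilde Y_k(0).
\]
The curve $\gamma_k$ is determined by $Y_0,\dots,Y_{k-1}$, whereas $Y_k$ is stationary and independent of these fields. Therefore
\begin{equation}\label{eq:fresh}
\widetilde Y_k\text{ has the law of }Y\text{ and is independent of }(Y_0,\dots,Y_{k-1}).
\end{equation}
Since $\widetilde Y_0,\dots,\widetilde Y_{k-1}$ are also determined by $Y_0,\dots,Y_{k-1}$, the fields $\widetilde Y_k$ are i.i.d.

\begin{lemma}[Height]\label{lem:height}
For all $m\geq1$, we have $\P\big[S_m(\gamma_m(t))<m\sqrt d/12\big]\leq e^{-dm/3000}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:layers} and~\eqref{eq:recursion},
\[
S_m(\gamma_m(t))=\sum_{k=0}^{m-1}\widetilde Y_k(w_k),\qquad\text{where}\quad w_k:=4^k(\gamma_m(t)-\gamma_k(t))=\sum_{j=k}^{m-1}4^{k-j}v(g_j).
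\]
The $w_k$ are functions of $g_0,\dots,g_{m-1}$. The terms with $j>k$ have total length at most $1/3$, so~\eqref{eq:v} gives
\begin{equation}\label{eq:w}
|w_k|\leq\tfrac43,\qquad w_k\cdot g_k\geq\tfrac23|g_k|-1.
\end{equation}

\textbf{Step 1: Conditioning on the gradients.} Differentiating the covariance $K(x-y)$, we find that $g_k$ has law $N(0,\kappa I)$ with $\kappa=\int_{1/4}^1s\,ds=15/32$, and that for deterministic $w\in\R^d$,
\[
\E[\widetilde Y_k(w)g_k]=-\nabla K(w)=\kappa\,\theta(w)\,w,\qquad\text{where}\quad\theta(w):=\frac1\kappa\int_{1/4}^1s\,e^{-s^2|w|^2/2}\,ds.
\]
Hence $Z_k(w):=\widetilde Y_k(w)-\theta(w)\,w\cdot g_k$ is a centered Gaussian field independent of $g_k$, with variance at most $K(0)=\log4$ at every point. For $|w|\leq4/3$ we have $1\geq\theta(w)\geq e^{-8/9}\geq3/8$. So~\eqref{eq:w} yields $\theta(w_k)\,w_k\cdot g_k\geq\frac14|g_k|-1$, and
\begin{equation}\label{eq:split}
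S_m(\gamma_m(t))\geq\sum_{k=0}^{m-1}\Big(\frac{|g_k|}4-1\Big)+\sum_{k=0}^{m-1}Z_k(w_k).
\end{equation}
The pairs $(g_k,Z_k)$ are independent, so the sequence $(Z_k)$ is independent of the sequence $(g_k)$. Thus, conditionally on $(g_k)$, the last sum in~\eqref{eq:split} is a centered Gaussian variable of variance at most $m\log4$.

\textbf{Step 2: Chernoff bound.} A coordinate $\zeta$ of $g_0$ satisfies $\E|\zeta|=\sqrt{2\kappa/\pi}\geq1/2$ and $\E\zeta^2\leq1/2$. From $e^{-x}\leq1-x+x^2/2$ for $x\geq0$, we get $\E e^{-b|\zeta|}\leq e^{-b/2+b^2/4}$ for $b\geq0$. The Euclidean norm is at least $d^{-1/2}$ times the $\ell^1$ norm, so taking $b=\lambda/(4\sqrt d)$ gives
\[
\E e^{-\lambda|g_0|/4}\leq e^{-\lambda\sqrt d/8+\lambda^2/64}\qquad\text{for all }\lambda\geq0.
\]
Combining this with Step 1 and $\log2+1/64\leq1$, we obtain
\[
\E e^{-\lambda S_m(\gamma_m(t))}\leq\big(e^{\lambda+\lambda^2\log2}\,\E e^{-\lambda|g_0|/4}\big)^m\leq e^{m(\lambda+\lambda^2-\lambda\sqrt d/8)}.
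\]
By Markov's inequality, the probability in the lemma is at most $\exp\big(m(\lambda^2-\lambda(\sqrt d/24-1))\big)$. Since $d\geq10^5$, we have $\sqrt d/24-1\geq\sqrt d/26$. The choice $\lambda=\sqrt d/52$ gives the bound $e^{-dm/2704}$.
\end{proof}

\begin{lemma}[Speed]\label{lem:speed}
For all $m\geq0$, we have $\E|\gamma_m'(t)|^2\leq d^m$.
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:recursion} and using~\eqref{eq:v} gives
\[
|\gamma_{k+1}'(t)|\leq|\gamma_k'(t)|+|\nabla^2\widetilde Y_k(0)\,\gamma_k'(t)|.
\]
For a deterministic vector $z\in\R^d$,
\[
\E|\nabla^2Y(0)z|^2=\int|\xi|^2(\xi\cdot z)^2\,\mu(d\xi)=(d+2)|z|^2\int_{1/4}^1s^3\,ds\leq\frac{d+2}4|z|^2.
\]
By~\eqref{eq:fresh}, $\widetilde Y_k$ is independent of $\gamma_k'(t)$. So each step multiplies the $L^2(\P)$ norm of the speed by at most $1+\frac12\sqrt{d+2}\leq\sqrt d$. The initial speed is $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:path}}

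Call a time $t$ \emph{$m$-low} if $S_m(\gamma_m(t))<m\sqrt d/12$. The $m$-low times form an open set. Consider the length of the corresponding part of the curve,
\[
L_m:=\int_{-m}^m\mathbf 1\{t\text{ is $m$-low}\}\,|\gamma_m'(t)|\,dt.
\]
By Fubini's theorem, the Cauchy--Schwarz inequality, and Lemmas~\ref{lem:height} and~\ref{lem:speed},
\[
\E L_m\leq2m\big(d\,e^{-d/3000}\big)^{m/2}\leq2m\cdot8^{-m},
\]
where we used $de^{-d/3000}\leq1/64$ for $d\geq10^5$. Thus $\P[L_m\geq4^{-m}]\leq2m\cdot2^{-m}$. By the Borel--Cantelli lemma, almost surely $L_m<4^{-m}$ for all large $m$.

Fix such an $m$ and any $t$ with $|t|\leq m-3$. By~\eqref{eq:close}, $|\gamma_m(t+3)-\gamma_m(t)|\geq1/3>L_m$, so some time in $[t,t+3]$ is not $m$-low. Let $\tau$ be the first such time and let $y=\gamma_m(\tau)$. Then $S_m(y)\geq m\sqrt d/12$. All times in $[t,\tau)$ are $m$-low, so $|y-\gamma_m(t)|\leq L_m<4^{-m}$. Together with~\eqref{eq:close}, this gives $|y-\gamma(t)|\leq3\cdot4^{-m}$.\qed

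\section{From the layers to the mollified field}\label{sec:approx}

In this section, we check that the layers add up to the log-correlated field and that $S_m$ is close to its mollification at scale $4^{-m}$. Both facts come from one crude bound. Constants may now depend on $d$ and $\rho$, and may change from line to line.

\begin{lemma}\label{lem:sup}
Almost surely, for every $R>0$ there is a random $C<\infty$ such that for all $k\in\Z$ and all smooth $f$ supported in $\{|x|\leq R\}$,
\begin{equation}\label{eq:sup}
\sup_{|x|\leq R}|\nabla X_k(x)|\leq C\,4^k\sqrt{1+|k|},\qquad|(X_k,f)|\leq C\,16^{-k}\sqrt{1+|k|}\,\|\Delta f\|_1.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to consider a fixed integer $R$. By (F2), applied to $U$ as an element of $C^3([0,1]^d)$, the supremum of $|U|+|\nabla Y|$ over a unit cube exceeds $r$ with probability at most $Ce^{-cr^2}$. The ball of radius $4^kR$ is covered by $O(4^{d|k|})$ unit cubes. Taking $r$ to be a large multiple of $\sqrt{1+|k|}$, a union bound and the Borel--Cantelli lemma show that almost surely
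\[
\sup_{|x|\leq4^kR}\big(|U_k(x)|+|\nabla Y_k(x)|\big)\leq C\sqrt{1+|k|}\qquad\text{for all }k\in\Z,
\]
with a random $C$. This gives the first bound. For the second, integrate by parts to get $(X_k,f)=16^{-k}\int U_k(4^kx)\Delta f(x)\,dx$.
\end{proof}

\begin{lemma}\label{lem:compare}
Almost surely, the series $\psi:=\sum_{k<0}(X_k-X_k(0))$ converges locally uniformly, and
\begin{equation}\label{eq:phi}
\phi:=\psi+\sum_{k\geq0}X_k
\end{equation}
converges in the sense of distributions. The limit $\phi$ is a log-correlated Gaussian field. Moreover, almost surely, for every $R>0$ there is a random $C<\infty$ such that for all $n\geq2$, with $m=\lfloor n/2\rfloor$,
\begin{equation}\label{eq:compare}
|\phi_n(x)-S_m(y)|\leq C\sqrt m\qquad\text{whenever }|x|\leq R\text{ and }|y-x|\leq3\cdot4^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
The two convergence statements follow from the two bounds in~\eqref{eq:sup}, respectively. If $f$ is a test function of integral zero, then $(\phi,f)=\sum_{k\in\Z}(X_k,f)$ is a convergent sum of independent centered Gaussian variables. The covariance of $X_k$ is $\int_{4^{k-1}}^{4^k}e^{-s^2|x-y|^2/2}\,ds/s$, and we may subtract a constant from it when testing against such functions. Summing over $k\in\Z$ and using Frullani's integral
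\[
\int_0^\infty\big(e^{-s^2|x-y|^2/2}-e^{-s^2/2}\big)\frac{ds}s=\log\frac1{|x-y|},
\]
we obtain~\eqref{eq:cov}. The integrand has constant sign in $s$ and the logarithm is locally integrable, so Fubini's theorem applies.

To prove~\eqref{eq:compare}, write
\[
\phi_n(x)-S_m(y)=\psi*\rho_n(x)+\sum_{k=0}^{m-1}\big(X_k*\rho_n(x)-X_k(y)\big)+\sum_{k\geq m}X_k*\rho_n(x).
\]
The first term is bounded because $\psi$ is continuous. We apply~\eqref{eq:sup}, with a larger $R$, to the others. For $k<m$, the value $X_k*\rho_n(x)$ is an average of $X_k$ over points within distance $C4^{-m}$ of $y$, so the $k$-th term has absolute value at most $C4^{k-m}\sqrt{1+k}$. For $k\geq m$, we have $\|\Delta\rho_n\|_1=4^n\|\Delta\rho\|_1\leq C16^m$, so the $k$-th term has absolute value at most $C16^{m-k}\sqrt{1+k}$. These bounds sum to at most $C\sqrt m$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
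Realize $\phi$ by~\eqref{eq:phi}, and let $\gamma$ be the path from Proposition~\ref{prop:path}. Apply~\eqref{eq:compare} with $x=\gamma(t)$ and the point $y$ supplied by that proposition. Almost surely, for every $T>0$,
\begin{equation}\label{eq:final}
\liminf_{n\to\infty}\ \min_{|t|\leq T}\frac{\phi_n(\gamma(t))}n\geq\frac{\sqrt d}{24}\geq\alpha\sqrt{\log2},
\end{equation}
since $\alpha\leq\sqrt d/20$ and $\sqrt{\log2}<5/6$. Hence $\gamma(\R)\subset\T_\alpha$. Finally, $|\gamma(t)-tu|\leq2$ for all $t$, so the path is unbounded.\footnote{The choice of realization is harmless. The existence of a continuous $\gamma$ satisfying $|\gamma(t)-tu|\leq2$ and~\eqref{eq:final} for all $T$ is the projection of a Borel condition on $((\phi_n)_n,\gamma)$. It is therefore a universally measurable event, and its probability depends only on the law of $\phi$ modulo constants.}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
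For $z\in\R^d$ and an integer $\ell\geq0$, the field $\phi(z+2^{-\ell}\,\cdot)$ also satisfies~\eqref{eq:cov}. Its convolution with $\rho_n$ is $\phi_{n+\ell}(z+2^{-\ell}\,\cdot)$, so its set of $\alpha$-thick points is $2^\ell(\T_\alpha-z)$. We apply Theorem~\ref{thm:main} to these fields. Almost surely, for all $z\in\mathbb Q^d$, all $\ell$, and all standard basis vectors $\mathbf e_i$, there is a continuous $\eta:\R\to\T_\alpha$ with $|\eta(t)-z-t\mathbf e_i|\leq2^{1-\ell}$ for all $t$.

Given $B$ and $i$, choose $z$ and $\ell$ so that $B$ contains the closed ball of radius $2^{1-\ell}$ about $z$. For $j\neq i$, the $j$-th coordinate of $\eta$ stays in $[a_j,b_j]$, while the $i$-th coordinate runs from $-\infty$ to $\infty$. The part of $\eta$ from its last visit to $\{x_i=a_i\}$ until its next visit to $\{x_i=b_i\}$ is the required crossing.
\end{proof}

\section{Open problems}\label{sec:open}

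As in~\cite[Section 5]{DGZ}, let $\alpha_{\infty,c}(d)$ be the supremum of those $\alpha$ for which $\T_\alpha$ almost surely has an unbounded connected component. Theorem~\ref{thm:main} shows that $\sqrt d/20\leq\alpha_{\infty,c}(d)\leq\sqrt{2d}$ for $d\geq10^5$.

\begin{prob}
As $d\to\infty$, is $\alpha_{\infty,c}(d)$ asymptotic to the largest $\alpha$ for which $\T_\alpha$ is non-empty?
\end{prob}

It is suggested in~\cite{DGZ} that the critical probability of fractal percolation may decay exponentially in $d$. This would be the counterpart of percolation at thickness of order $\sqrt d$.

\begin{prob}
Is there a discrete version of the step~\eqref{eq:recursion} that proves such exponential decay?
\end{prob}

\end{document}
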